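\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\EH{\mathrm{EH}}
\newcommand\SFH{\mathrm{SFH}}
\newcommand\HFKa{\widehat{\mathrm{HFK}}}
\newcommand\HFKm{\mathrm{HFK}^-}
\newcommand\HFa{\widehat{\mathrm{HF}}}
\newcommand\LegInva{\widehat{\mathcal{L}}}
\newcommand\tb{\mathrm{tb}}
\newcommand\rot{\mathrm{rot}}
\newcommand\slk{\mathrm{sl}}
\newcommand\Sym{\mathrm{Sym}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}

\title{Every knot is strongly non--simple}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every knot type in $S^3$ has two non--isotopic Legendrian
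representatives in some overtwisted contact structure, with equal classical
invariants and with tight complements free of Giroux torsion. For nontrivial
knots this follows from a non--vanishing theorem for the sutured invariant
after a half Lutz twist. We also prove that every knot type whose symmetry
group has odd order contains strongly non--loose knots which are related by a
contactomorphism but are not isotopic. Here the obstruction comes from loops
of contact structures on fillable manifolds, and under one further hypothesis
it also applies to transverse knots.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A Legendrian or transverse knot in an overtwisted contact 3--manifold is
\emph{non--loose} if its complement is tight. Such knots can be multiplied
without changing their classical invariants by inserting Giroux torsion in
the complement. To set this construction aside, Stipsicz and V\'ertesi
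\cite{SV} call a non--loose knot \emph{strongly non--loose} if its complement
has no Giroux torsion. They call a knot type \emph{strongly non--simple} if it
has two non--isotopic, strongly non--loose representatives in the same contact
structure with the same classical invariants. Having related the Legendrian
invariant $\LegInva$ of \cite{LOSS} to the sutured invariant $\EH$ of
\cite{HKM1}, they deduced that the examples of \cite{LOSS} are strongly
non--simple.

We prove that all knot types in $S^3$ have this property. Throughout, knots
are oriented, contact structures are cooriented, and contactomorphisms
preserve the coorientation.

\begin{theorem}\label{t:main}
Let $K\subset S^3$ be a knot type of genus $g\geq 1$. There is an overtwisted
contact structure $\zeta_K$ on $S^3$ containing strongly non--loose Legendrian
representatives $L$ and $L'$ of $K$ with
\[
\tb(L)=\tb(L')=1-2g,\qquad \rot(L)=\rot(L')=0,
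\]
such that no contactomorphism of $(S^3,\zeta_K)$ takes $L$ to $L'$. Moreover
$\EH(L)\neq 0$, although the complement of $L$ contains half Giroux torsion.
\end{theorem}

The knots $L$ and $L'$ differ by reversing the coorientation of the contact
structure. Our second result concerns a finer phenomenon: knots which are
related by a contactomorphism, and hence have contactomorphic complements,
but are not isotopic. Let $\Sym(K)$ be the group of isotopy classes of those
diffeomorphisms of the exterior of $K$ which act trivially on the homology of
its boundary. This group is trivial for torus knots, and finite for hyperbolic
knots.

\begin{theorem}\label{t:twins}
Let $K$ have genus $g\geq 1$, and assume that $\Sym(K)$ is finite of odd order.
\begin{enumerate}
\item For every $n\geq 1$ there are two strongly non--loose Legendrian
representatives of $K$ in $(S^3,\zeta_K)$ with $\tb=n$ and $\rot=1-2g-n$ which
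are related by a contactomorphism, but are not Legendrian isotopic, even as
unoriented knots.
\item Assume also that $K$ has no transverse representative with $\slk=2g-1$
in the tight $S^3$. Then $K$ has two strongly non--loose transverse
representatives with $\slk=2g-1$ in an overtwisted $S^3$ which are related by
a contactomorphism, but are not transversely isotopic.
\end{enumerate}
\end{theorem}

The extra assumption in (2) holds when $\tau(K)<g$, and so for at least one of
$K$ and its mirror. Thus, up to mirroring, every hyperbolic knot without
symmetries is strongly non--simple in the transverse sense as well. We do not
know what happens for transverse knots when the hypotheses of
Theorem~\ref{t:twins} are dropped. The theorem rests on the following property
of fillable structures, which fails for overtwisted ones.

\begin{theorem}\label{t:loops}
If $(Y,\xi)$ is a strongly fillable integral homology sphere, then every loop
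of contact structures based at $\xi$ is contractible as a loop of plane fields.
\end{theorem}

The argument for Theorem~\ref{t:twins} also covers the unknot, so together with
Theorem~\ref{t:main} it gives

\begin{corollary}\label{c:all}
Every knot type in $S^3$ is strongly non--simple.
\end{corollary}

Earlier results of this kind concern particular knot types, or allow torsion.
Etnyre \cite{Et} studied the non--loose knots obtained by Lutz twists along a
fibered knot, and our $L$ is the analogue of one of these for an arbitrary
knot. Pairs like $L,L'$ appear in the classification of non--loose torus knots
by Etnyre, Min and Mukherjee \cite{EMM}. For general knot types, Chatterjee,
Etnyre, Min and Mukherjee \cite{CEMM} constructed infinite non--loose families
by adding torsion. Cavallo and Matkovi\v c \cite{CM} and Li, Wan and Zhou
\cite{LWZ} used Gabai's work to find representatives with nonzero Legendrian
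invariants. Examples where the invariants survive half Giroux torsion are
given in \cite{CM,MV}. Non--loose unknots are determined up to
contactomorphism by their classical invariants \cite{EF}, so
Theorem~\ref{t:main} needs $g\geq 1$. That they are not so determined up to
isotopy is due to Vogel \cite{Vo}; see also Remark~\ref{r:vogel}. The
contactomorphism in Theorem~\ref{t:twins} is the one found by Dymara \cite{Dy}.
Theorem~\ref{t:loops} is deduced from a theorem of Connolly, L\^e and Ono
\cite{CLO} on closed 4--manifolds. It is related to the dependence of the sign
of the monopole contact invariant on loops of contact structures, studied by
Mu\~noz--Ech\'aniz \cite{ME}.

Section~\ref{sec:prelim} collects the contact topology we use. In
Section~\ref{sec:HF} we recall the relevant maps on sutured Floer homology and
prove an injectivity statement for one of them. Section~\ref{sec:constr}
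constructs the contact structures and knots, and the results stated above are
proved in Section~\ref{sec:proofs}.

\section{Contact preliminaries}\label{sec:prelim}

\subsection{Rotating layers and basic slices}
Let $X$ be the exterior of $K$. Choose angular coordinates $(m,l)$ on
$\partial X=T^2$ so that the $m$--circles are oriented meridians $\mu$ and the
$l$--circles are oriented Seifert longitudes $\lambda$. The curve
$n\mu+\lambda$ has slope $n$, and $\mu$ has slope $\infty$. If $t$ is a collar
coordinate increasing towards the knot, the orientation is given by
$dt\wedge dl\wedge dm$. Put
\[
\alpha_\theta=\cos\theta\,dm+\sin\theta\,dl .
\]
Then $\ker\alpha_{p(t)}$ is a positive contact structure if $p'>0$, and a
negative one if $p'<0$. For $\ker\alpha_t$ the torus at level $t$ is linearly
foliated with slope $-\tan t$. When this slope is rational or infinite, a small
perturbation makes the torus convex with two dividing curves of that slope.
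\emph{Giroux torsion} and \emph{half Giroux torsion} mean embedded copies of
the layers $0\leq t\leq 2\pi$ and $0\leq t\leq\pi$.

The layer between two perturbed tori is a basic slice if the levels differ by
less than $\pi$ and the slopes form an integral basis. We need the following
facts from \cite{Ho,EH1}.
\begin{itemize}
\item[(B1)] There are two basic slices with given boundary slopes. Suppose that
two basic slices are stacked with consecutive slopes $(\infty,n,n-1)$,
$(n,n-1,\infty)$ or $(n-1,\infty,n)$. If one of them is fixed, then exactly one
of the two choices for the other makes the union tight.
\item[(B2)] A tight solid torus around $K$ whose convex boundary has two
dividing curves of slope $n\in\Z$ is a standard neighbourhood $\nu(L)$ of a
Legendrian knot $L$ with $\tb(L)=n$. This knot is Legendrian isotopic to the
Legendrian divides of the boundary. If $L^\pm$ are its stabilizations, so that
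$\rot(L^\pm)=\rot(L)\pm1$, then $\nu(L)-\nu(L^\pm)$ are the two basic slices
from slope $n$ to slope $n-1$.
\end{itemize}

\subsection{Fillings}
\begin{definition}
A \emph{taut triple} $(\xi_+,\xi_-,\omega)$ on an oriented 3--manifold consists
of a positive contact structure $\xi_+=\ker\eta_+$, a negative contact
structure $\xi_-=\ker\eta_-$ and a closed 2--form $\omega$ with
$\omega\wedge\eta_\pm>0$.
\end{definition}

The next lemma is essentially due to Eliashberg and Thurston \cite{ET}.

\begin{lemma}\label{l:fill}
If $(\xi_+,\xi_-,\omega)$ is a taut triple on an integral homology sphere $Y$,
then $\xi_+$ is strongly fillable and universally tight.
\end{lemma}
\begin{proof}
For small $\epsilon>0$ the form $\omega+\epsilon\,d(s\eta_+)$ on
$[-1,1]\times Y$ is symplectic, and it weakly fills
$(Y,\xi_+)\sqcup(-Y,\xi_-)$. Capping off the second component \cite{El2} gives
a weak filling of $\xi_+$. On a homology sphere this can be deformed to a
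strong filling \cite{OO}. Taut triples pull back, so all finite covers of
$(Y,\xi_+)$ are weakly fillable, hence tight. Since $\pi_1(Y)$ is residually
finite, the universal cover is tight too.
\end{proof}

We also use Colin's gluing theorem \cite{Co}: if incompressible tori with
linear characteristic foliations cut a contact manifold into universally tight
pieces, then the manifold is universally tight.

\subsection{Loops of plane fields}\label{ss:loops}
Let $\xi_s$, $s\in[0,1]$, be a loop of cooriented plane fields based at $\xi$
on a compact oriented 3--manifold $M$, constant near $\partial M$. Choose a
metric, and let $n_s$ be the positive unit normal of $\xi_s$. After a small
perturbation,
\[
F=\{(s,y)\in[0,1]\times M \mid n_s(y)=-n_0(y)\}
\]
is a transversely cut out closed surface. Its normal bundle is identified with
the tangent planes of the unit spheres at $-n_0$, that is, with $\xi$. On the
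other hand $T([0,1]\times M)=\R\partial_s\oplus\R n_0\oplus\xi$. This gives an
isomorphism
\[
TF\oplus\xi\cong\R^2\oplus\xi .
\]
Adding a bundle complementary to $\xi$, we get a stable framing of $F$. We write
\[
d(\xi_s)\in\Omega^{\mathrm{fr}}_2\cong\Z_2
\]
for its framed cobordism class. A homotopy of loops (the base point may move)
or of metrics gives a framed cobordism. Hence $d$ is a homotopy invariant, and
it is additive under concatenation. We note two further properties.
\begin{itemize}
\item[(D1)] If $(M,\xi)$ is embedded in a larger manifold with a plane field,
and the loop is extended as a constant, then $d$ does not change.
\item[(D2)] Call a loop \emph{local} if it is supported in a ball and represents
the nonzero element of $\pi_4(S^2)\cong\Z_2$ there. A local loop has $d=1$,
because $\pi_4(S^2)$ maps isomorphically onto the second stable stem.
\end{itemize}
If $M$ is an integral homology sphere, then $H^1(M;\pi_2(S^2))$ and
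$H^2(M;\pi_3(S^2))$ vanish. By obstruction theory every loop is then homotopic
to a constant or to a local loop. In this case a loop is contractible exactly
when $d=0$.

For a contactomorphism $f$ of $(S^3,\xi)$, choose a smooth isotopy $f_s$ from
the identity to $f$ and set $d(f)=d((f_s)_*\xi)$. This is Dymara's invariant.

\begin{lemma}[Dymara \cite{Dy}]\label{l:dymara}
The map $d$ is a homomorphism from the group of contact isotopy classes of
contactomorphisms of $(S^3,\xi)$ to $\Z_2$. It is onto if $\xi$ is overtwisted.
\end{lemma}
\begin{proof}
For the first statement we only need independence of the isotopy. By
\cite{Ha}, $\pi_1(\mathrm{Diff}(S^3))$ is generated by the circle action
$R_s(z_1,z_2)=(e^{2\pi is}z_1,z_2)$. So it suffices to find an $R$--invariant
plane field in every homotopy class. Start from the standard contact
structure, which is invariant. Modify its normal field equivariantly near a
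free orbit, by a map of degree $k$ from a transverse disk to $S^2$. The orbits
are pairwise unlinked and have self--linking number $-1$, so this changes the
Hopf invariant by $k$, up to an overall sign.

If $\xi$ is overtwisted, Eliashberg's theorem \cite{El1}, in its version with
parameters and a fixed overtwisted disk, deforms a local loop to a loop of
contact structures. Gray's theorem then gives $f$ with $d(f)=1$.
\end{proof}

There is a similar modification in dimension four. Given an almost complex
structure $J$ on an oriented 4--manifold, let $p(J)$ be obtained by changing
$J$ in a ball by the nonzero element of $\pi_4(SO(4)/U(2))=\pi_4(S^2)$.
Donaldson \cite{Do} showed that $p$ reverses the homology orientation
associated to $J$. Combined with Taubes' computation of the Seiberg--Witten
invariant of a symplectic manifold, this leads to

\begin{theorem}[Connolly--L\^e--Ono, \cite{CLO}]\label{t:clo}
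Let $Z$ be a closed oriented 4--manifold with $b_2^+(Z)\geq2$. If $J$ is
compatible with a symplectic form, then no almost complex structure homotopic
to $p(J)$ is compatible with a symplectic form. \qed
\end{theorem}

\section{Heegaard Floer invariants}\label{sec:HF}

We work over $\Z_2$. If a compact contact manifold with convex boundary embeds
in a strongly fillable closed one, then its invariant $\EH$ is nonzero
\cite{Gh,HKM1}. If $\EH\neq0$, then the manifold is tight and has no Giroux
torsion \cite{HKM1,GHV}.

For $n\in\Z\cup\{\infty\}$ let $\Gamma_n\subset\partial X$ consist of two curves
of slope $n$, and write $\SFH_n=\SFH(-X,-\Gamma_n)$. We identify $\SFH_\infty$
with $\HFKa(-S^3,K)$, which has the Alexander grading $A$. For $n\in\Z$ the
splitting along relative $\mathrm{Spin}^c$ structures gives a grading $r$ on
$\SFH_n$, normalized so that $\EH(L)$ has degree $\rot(L)$.

By \cite{HKM2}, attaching a basic slice induces a homogeneous map which respects
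the contact invariants. Denote the maps of the two basic slices from slope $n$
to slope $\infty$ by
\[
\sigma_\pm\colon\SFH_n\to\SFH_\infty .
\]
Here the slice of $\sigma_-$ is the one which stays tight when preceded by the
slice of a negative stabilization. By \cite{SV},
$\sigma_-(\EH(L))=\LegInva(L)$, and $\sigma_+$ plays the same role for the
reversed knot. Let
\[
\pi_n\colon\SFH_\infty\to\SFH_n
\]
be the map of that basic slice from $\infty$ to $n$ which stays tight when
preceded by the slice of $\sigma_-$ from $n-1$ to $\infty$. By (B1) it becomes
overtwisted when preceded by the slice of $\sigma_+$. Honda's bypass exact
triangle (see \cite{EVZ}) therefore contains the exact sequence
\begin{equation}\label{e:bypass}
\SFH_{n-1}\xrightarrow{\ \sigma_+\ }\SFH_\infty\xrightarrow{\ \pi_n\ }\SFH_n .
\end{equation}

Etnyre, Vela--Vick and Zarev \cite{EVZ} (see also \cite{Go}) identified
$\HFKm(-S^3,K)$ with the direct limit of the groups $\SFH_n$ under negative
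stabilization. Applying their results to both orientations of $K$, we get maps
\[
\iota_-\colon\SFH_n\to\HFKm(-S^3,K),\qquad
\iota_+\colon\SFH_n\to\HFKm(-S^3,-K)
\]
with the following properties.
\begin{itemize}
\item[(F1)] The map $\iota_\pm$ takes degree $r$ to Alexander degree
$\frac12(n\pm r+1)$.
\item[(F2)] Following $\iota_\pm$ by the map which sets $U=0$ gives $\sigma_\pm$.
\item[(F3)] Following $\iota_\pm$ by the map which sets $U=1$ gives the map
$c\colon\SFH_n\to\HFa(-S^3)\cong\Z_2$ induced by a contact 2--handle attached
along a meridian. The map $c$ does not depend on the orientation of $K$.
\end{itemize}
Reversing $K$ negates the Alexander grading of $\SFH_\infty$. Thus $\sigma_-$
takes degree $r$ to $A=\frac12(n-r+1)$, while $\sigma_+$ takes it to
$A=-\frac12(n+r+1)$.

Recall that $U$ lowers the Alexander degree by one, and that the graded module
$\HFKm$ does not depend on the orientation of the knot. A homogeneous element
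has nonzero image under $U=1$ exactly when it is not $U$--torsion. Since
$\HFKa$ vanishes below degree $-g$, setting $U=1$ maps the degree $-g$ part of
$\HFKm$ isomorphically onto $\HFa(-S^3)$.

\begin{proposition}\label{p:inj}
The map $\pi_{1-2g}$ is injective on the summand of $\SFH_\infty$ with $A=g$.
\end{proposition}
\begin{proof}
Suppose that $x\neq0$ has $A=g$ and lies in the kernel. By \eqref{e:bypass},
$x=\sigma_+(z)$ for a homogeneous $z\in\SFH_{-2g}$. Its degree satisfies
$-\frac12(-2g+r+1)=g$, so $r=-1$.

By (F1) the element $\iota_+(z)$ has Alexander degree $-g$. By (F2) it is not
divisible by $U$. In particular it generates the one--dimensional degree $-g$
part of $\HFKm(-S^3,-K)$, and (F3) gives $c(z)\neq0$.

Now apply (F3) and (F1) to $\iota_-$. They show that $\iota_-(z)$ is a
non--torsion element of Alexander degree $1-g$. Hence $\HFKm(-S^3,-K)$ also
contains a non--torsion element $w$ of degree $1-g$. Then $Uw$ is nonzero of
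degree $-g$, so $Uw=\iota_+(z)$. This is a contradiction.
\end{proof}

\section{Contact structures on the knot complement}\label{sec:constr}

In this section $K$ has genus $g\geq1$, and $S\subset X$ is an oriented Seifert
surface of that genus. Suppose that a contact structure $\xi$ on $X$ equals
$\ker\alpha_t$ on a collar $T^2\times(-\epsilon,0]$ of the boundary. For
$\theta\geq0$ we then write
\[
X(\theta)=(X,\xi)\cup(T^2\times[0,\theta],\ker\alpha_t).
\]

\begin{proposition}\label{p:constr}
There is such a contact structure $\xi$ with the following properties.
\begin{enumerate}
\item The Euler number of $\xi$ on $S$, relative to the section $\partial_t$
along the boundary, is $1-2g$.
\item For $\theta<\pi$, the manifold $X(\theta)$ embeds in a strongly fillable
integral homology sphere.
\item For every $\theta$, the manifold $X(\theta)$ is tight.
\end{enumerate}
\end{proposition}

\begin{proof}
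\emph{Step 1: a taut triple on the zero surgery.}
By Gabai \cite[Theorem~3.1 and Corollary~8.2]{Ga}, $S^3_0(K)$ has a cooriented
taut foliation for which the capped--off surface $\widehat S$ is a leaf and the
core $C$ of the surgery torus is a positive transversal. After a small
perturbation we may assume that a smooth closed transversal passes through
every point \cite{CKR}.

Choose a tube $S^1\times D^2$ around $C$, with coordinates $(z,w)$ and
$w=x+iy=re^{i\vartheta}$, such that $\partial_z$ is transverse to the foliation.
Cover the rest of the manifold by finitely many similar tubes disjoint from $C$.
On each tube pull back a nonnegative bump 2--form from the disk, choosing the
bumps so that the sets where they are positive still cover. The sum $\omega$ of
these forms is closed and positive on the leaves, and we can take it to be
$dx\wedge dy$ near $C$. By \cite{ET,Bo,KR} the foliation is $C^0$--approximated
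by positive and negative contact structures $\xi_\pm$. This gives a taut triple
with $\langle e(\xi_+),[\widehat S]\rangle=2-2g$.

\emph{Step 2: normal form near $C$.}
Near $C$ write $\xi_+=\ker(dz+\beta)$, where $\beta$ is a $z$--dependent 1--form
on the disk. The contact condition is $d_w\beta-\beta\wedge\partial_z\beta>0$.
Any plane field of this form is dominated by $\omega$, and diffeomorphisms
$(z,w)\mapsto(z+h(z,w),w)$ preserve $\omega$.

Apply such a diffeomorphism with $h$ linear in $w$, cut off close to $C$, to
make $\beta$ vanish along $C$. Apply another with $h$ quadratic in $w$ to remove
the exact part of the linear term of $\beta$. Near $C$ we now have
\[
\beta=a(z)r^2d\vartheta+\rho,\qquad a>0,
\]
where the coefficients of $\rho$ vanish to second order at $w=0$. Fix
$0<a_0\leq\min a$. Let $\chi$ be a nonincreasing function, equal to $1$ near $0$
and to $0$ on $[1,\infty)$, and put $\chi_\delta=\chi(r/\delta)$. Replace
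$\beta$ by
\[
\kappa r^2d\vartheta+(1-\chi_\delta)\rho,\qquad
\kappa=\chi_\delta a_0+(1-\chi_\delta)a(z).
\]
We have $d_w(\kappa r^2d\vartheta)=(2\kappa+r\partial_r\kappa)\,dx\wedge dy$, and
the coefficient is at least $2a_0$. On $r\leq\delta$ all other terms in the
contact condition are $O(\delta)$, so the result is contact for small $\delta$.
Treating $\xi_-$ in the same way, with the same small $a_0$, we get
$\xi_\pm=\ker(dz\pm a_0r^2d\vartheta)$ near $C$.

Choose the framing of the tube so that $z=m$ and $\vartheta=-l$, and define $t$
by $\tan t=-a_0r^2$. Replacing $C$ by the torus $t=0$ gives a taut triple on
$X$. Near the boundary it has the form
\begin{equation}\label{e:triple}
\xi_+=\ker\alpha_{p(t)},\qquad \xi_-=\ker\alpha_{q(t)},\qquad
\omega=b(t)\,dt\wedge\alpha_{u(t)},
\end{equation}
with $p=t$, $q=-t$, $u=\pi/2$ and $b>0$. Set $\xi=\xi_+$. The radial section has
one zero, of index $+1$, on the disk $\widehat S-S$. This proves (1).

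\emph{Step 3: closing up.}
In general, \eqref{e:triple} is a taut triple provided that $p'>0>q'$, $b>0$,
and both $u-p$ and $u-q$ lie in $(0,\pi)$. Fix $0<\theta<\pi$. Let $X'$ be a
second copy of $X$, with primed coordinates, truncated at $t'=-\delta$ for a
small $\delta>0$. Along $\partial X'$ the two contact structures are defined by
$\alpha'_{-\delta}$ and $\alpha'_{\delta}$. For large $k$, the open cone spanned
by these two covectors contains the integral basis
\[
k\,dm'+dl',\qquad (k+1)\,dm'+dl'.
\]
For large $N$, the cone spanned by the integral basis $dm$, $dl-N\,dm$ contains
$\alpha_0$ and $\alpha_\theta$. Identify $\partial X'$ with $T^2\times\{1\}$ by
the linear map which matches these two bases, in the order that makes
\[
Y=X\cup(T^2\times[0,1])\cup X'
\]
oriented. Since $dm$ and $dm'$ form an integral basis, $Y$ is an integral
homology sphere.

Continue the coordinate $t$ into $X'$. Near $t=1$ the triple of $X'$ has the
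form \eqref{e:triple}. The open cone spanned by its two contact forms contains
$\alpha_0$ and $\alpha_\theta$. The identification reverses the orientation of
the torus, so the angles can be chosen with
\[
q(1)<0<\theta<p(1)<u(1)<q(1)+\pi .
\]
Extend $p$ and $q$ over $[0,1]$ with $p'>0>q'$. Then $0\leq p-q<\pi$ on $[0,1]$,
so $u$ can be extended with $p<u<q+\pi$. Extend $b$ as any positive function.
This gives a taut triple on $Y$ whose positive contact structure contains
$X(\theta)$. Lemma~\ref{l:fill} proves (2).

The same lemma shows that this structure on $Y$ is universally tight. The torus
$t=0$ is incompressible because $K$ is nontrivial, so both of its sides are
universally tight. By Colin's theorem, inserting the layer
$T^2\times[0,2\pi j]$ along this torus gives a tight manifold for every
$j\geq1$. It contains $X(2\pi j)$, which proves (3).
\end{proof}

At $t=\pi/2$ and $t=3\pi/2$ the characteristic foliation consists of meridians.
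Collapsing these on the boundaries of $X(\pi/2)$ and $X(3\pi/2)$ defines contact
structures $\xi_K$ and $\zeta_K$ on $S^3$. In both of them the region $t\geq0$
is a $T^2$--invariant solid torus whose core is transverse and has the
underlying knot type of $K$. Let $T$ denote the core in $\xi_K$. By
Proposition~\ref{p:constr}(1), $\slk(T)=2g-1$. The structure $\zeta_K$ is the
half Lutz twist of $\xi_K$ along $T$, so it is overtwisted.

For an integer $n<0$, let $\Lambda_n\subset(S^3,\xi_K)$ be the Legendrian knot
given by (B2) for the perturbed torus of slope $n$ with $t\in(0,\pi/2)$. For
$n\in\Z$, define $L_n\subset(S^3,\zeta_K)$ in the same way, using
$t\in(\pi/2,3\pi/2)$. Orient all these knots as $K$.

\begin{lemma}\label{l:knots}
We have $\tb(\Lambda_n)=\tb(L_n)=n$ and
\[
\rot(\Lambda_n)=1-2g+n,\qquad \rot(L_n)=1-2g-n .
\]
Furthermore $\Lambda_n^-=\Lambda_{n-1}$ and $L_n^+=L_{n-1}$. Every $L_n$ is
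non--loose, and every $L_n^-$ is loose.
\end{lemma}
\begin{proof}
Each knot is Legendrian isotopic to a leaf of the corresponding linearly
foliated torus. This leaf bounds the class $[S]+n[D]$, where $D$ is a meridian
disk with boundary $\mu$. Along the leaf, its tangent field is homotopic to
$\partial_t$ within the contact planes. The Euler number on $D$ relative to
$\partial_t$ is $+1$ for $\xi_K$ and $-1$ for $\zeta_K$, since the contact form
along the core is $dl$ and $-dl$, respectively. With
Proposition~\ref{p:constr}(1) this gives the rotation numbers.

The layer between the tori of slopes $n$ and $n-1$ is a basic slice. By (B2) it
corresponds to a stabilization, and the rotation numbers determine the sign.

The complement of $\nu(L_n)$ is tight by Proposition~\ref{p:constr}(3). It ends
with a basic slice $B$ from slope $\infty$, at $t=\pi/2$, to slope $n$. The union
of $B$ with the slice of the positive stabilization is tight, as it lies in the
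complement of $L_{n-1}$. By (B1), the union of $B$ with the slice of the negative
stabilization is overtwisted.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $L=L_{1-2g}$, so that $\tb(L)=1-2g$ and $\rot(L)=0$. Its defining torus has
negative slope, hence lies at a level $t>\pi$. Thus the complement of $L$
contains half Giroux torsion.

Let $x\in\SFH_\infty$ be the contact invariant of $X(\pi/2)$, with its boundary
perturbed to be convex. This manifold lies in $X(3\pi/4)$, so $x\neq0$ by
Proposition~\ref{p:constr}(2). It is obtained from the complement of
$\Lambda_{-2g}$ by attaching a basic slice from slope $-2g$ to slope $\infty$.
That slice stays tight when preceded by the slice of the negative stabilization
$\Lambda_{1-2g}^-=\Lambda_{-2g}$. Therefore
$x=\sigma_-(\EH(\Lambda_{-2g}))$, and
\[
A(x)=\tfrac12\bigl(\tb(\Lambda_{-2g})-\rot(\Lambda_{-2g})+1\bigr)=g .
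\]
The complement of $L$ is obtained by attaching one more basic slice, from
$\infty$ to $1-2g$, and the union of the two slices is tight. Hence
$\EH(L)=\pi_{1-2g}(x)$. This is nonzero by Proposition~\ref{p:inj}, so $L$ is
strongly non--loose.

Let $\overline\zeta_K$ be $\zeta_K$ with the opposite coorientation. The two
structures are overtwisted and homotopic as plane fields. By \cite{El1} there
is a diffeomorphism $\phi$, isotopic to the identity, with
$\phi_*\overline\zeta_K=\zeta_K$. Put $L'=\phi(L)$. This is a strongly
non--loose representative of the oriented knot type $K$.

Reversing the coorientation preserves $\tb$, negates $\rot$ and exchanges the
two stabilizations. So $L'$ has the same classical invariants as $L$. By
Lemma~\ref{l:knots}, $(L')^+$ is loose while $L^+$ is not. No contactomorphism
can therefore take $L$ to $L'$.
\end{proof}

\noindent We now turn to the results which involve loops of contact structures.

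\begin{proof}[Proof of Theorem~\ref{t:loops}]
Suppose that $\xi_s$ is a loop of contact structures which is not contractible
through plane fields. By Subsection~\ref{ss:loops} it is homotopic to a local
loop. Choose a loop of contact forms $\eta_s$ defining it, equal to a fixed form
$\eta$ for $s$ near $0$ and $1$.

Take a strong filling $W$ of $(Y,\xi)$ and a concave cap $W'$ with
$b_2^+(W')\geq2$ \cite{EH2}. For any large $R$, after scaling their symplectic
forms, they fit into a closed symplectic manifold
\[
(Z,\Omega)=W\cup([0,R]\times Y,\,d(e^s\eta))\cup W' .
\]
Define $\Omega'$ to be $d(e^s\eta_{s/R})$ on the neck and $\Omega$ elsewhere. On
the neck,
\[
\Omega'=e^s\bigl(ds\wedge\eta_{s/R}+d_Y\eta_{s/R}+O(1/R)\bigr),
\]
so $\Omega'$ is symplectic when $R$ is large.

Choose a metric on $Y$ with $|\eta|=1$ and $*\eta=d\eta$. Linear interpolation
deforms $\Omega'$ through nondegenerate forms, relative to the ends of the neck,
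to
\[
e^s\bigl(ds\wedge\eta_{s/R}+*\eta_{s/R}\bigr).
\]
This expression is nondegenerate for any loop of nowhere vanishing 1--forms.
Moreover $\gamma\mapsto ds\wedge\gamma+*\gamma$ identifies the unit cotangent
spheres of $Y$ with the spaces $SO(4)/U(2)$ of orthogonal complex structures on
the neck. A homotopy from $\xi_s$ to a local loop therefore shows the following:
if $J$ and $J'$ are compatible with $\Omega$ and $\Omega'$, then $J'$ is
homotopic to $p(J)$. This contradicts Theorem~\ref{t:clo}.
\end{proof}

\begin{lemma}\label{l:support}
Assume that $\Sym(K)$ is finite of odd order. Let $h$ be a contactomorphism of
$(S^3,\zeta_K)$ supported in the interior of $X(\theta)$ with $0<\theta<\pi$, or
a contactomorphism of $(S^3,\xi_K)$ supported in the interior of $X(\theta)$ with
$0<\theta<\pi/2$. Then $d(h)=0$.
\end{lemma}
\begin{proof}
Replacing $h$ by an odd power does not change $d(h)$. So we may assume that $h$
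is smoothly isotopic to the identity of $X(\theta)$, by an isotopy which may move
the boundary. Consider the exact sequence
\[
\Z^2=\pi_1(\mathrm{Diff}(T^2))\to\pi_0(\mathrm{Diff}(X(\theta),\partial))\to
\pi_0(\mathrm{Diff}(X(\theta))).
\]
It shows that, relative to the boundary, $h$ is isotopic to a Dehn twist along a
boundary--parallel torus in some direction $v\in\Z^2$.

This twist is realized by a contactomorphism which is contact isotopic to the
identity of $S^3$. Indeed, $v$ generates a contact circle action on the solid
torus $t\geq0$. Multiply its contact Hamiltonian by a function of $t$ which is
$0$ for $t\leq\theta/3$ and $1$ for $t\geq2\theta/3$. The resulting Hamiltonian
is $T^2$--invariant, so its flow translates each torus $t=\mathrm{const}$. After
one period we get a contactomorphism $h_v$ supported in
$\theta/3\leq t\leq2\theta/3$, and it is the required twist.

Since $d(h_v)=0$, we may replace $h$ by $h_v^{-1}h$. Now there is a smooth
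isotopy $h_s$ from the identity to $h$ supported in the interior of $X(\theta)$.
Pushing the contact structure forward by $h_s$ gives a loop of contact
structures on $X(\theta)$, constant near the boundary. By (D1) its invariant is
$d(h)$. By Proposition~\ref{p:constr}(2), the same loop extends to a strongly
fillable integral homology sphere. Its invariant there is zero by
Theorem~\ref{t:loops}, and (D1) gives $d(h)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:twins}]
(1) For $n\geq1$ the torus defining $L_n$ lies at a level $t<\pi$. The complement
of $\nu(L_n)$ is thus contained in the interior of some $X(\theta)$ with
$\theta<\pi$. By Proposition~\ref{p:constr}(2), $\EH(L_n)\neq0$, so $L_n$ is
strongly non--loose. By Lemma~\ref{l:dymara} there is a contactomorphism $f$ of
$(S^3,\zeta_K)$ with $d(f)=1$. The knot $f(L_n)$ is strongly non--loose, and has
the same knot type and classical invariants as $L_n$.

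Suppose that $f(L_n)$ is Legendrian isotopic to $L_n$. By isotopy extension, $f$
is contact isotopic to a map $h$ preserving $L_n$. By the uniqueness of standard
neighbourhoods, a further contact isotopy makes $h$ the identity near $L_n$.
Conjugating by a contact isotopy which shrinks $\nu(L_n)$, we may assume that $h$
is the identity on $\nu(L_n)$. Lemma~\ref{l:support} gives $d(h)=0$, whereas
$d(h)=d(f)=1$. So the two knots are not isotopic. Finally, $f(L_n)$ is not
isotopic to the reverse of $L_n$, because $\rot(L_n)\neq0$.

(2) Since $\slk(T)=2g-1$, the hypothesis implies that $\xi_K$ is overtwisted.
Every compact subset of $S^3-T$ lies in some $X(\theta)$ with $\theta<\pi/2$. So
$T$ is strongly non--loose by Proposition~\ref{p:constr}(2). Take a
contactomorphism $f$ of $(S^3,\xi_K)$ with $d(f)=1$.

If $f(T)$ were transversely isotopic to $T$, then $f$ would be contact isotopic to
a map $h$ preserving $T$. This map preserves the Seifert framing, so its action on
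the normal bundle of $T$ is homotopic to the identity. The neighbourhood theorem
for transverse knots then lets us isotope $h$ to be the identity near $T$. Again
Lemma~\ref{l:support} gives $d(f)=d(h)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:all}]
By Theorem~\ref{t:main} only the unknot remains. Let $L_\circ$ be a non--loose
unknot with $\tb=1$ \cite{Dy,EF}. Its complement is a tight solid torus with two
longitudinal dividing curves. This embeds in the tight $S^3$, so $L_\circ$ is
strongly non--loose.

As above, a contactomorphism preserving $L_\circ$ can be isotoped to be supported
in this solid torus. Every diffeomorphism of a solid torus which fixes the
boundary is isotopic to the identity relative to the boundary. By (D1) and
Theorem~\ref{t:loops}, the contactomorphism therefore has $d=0$. Hence
$f(L_\circ)$ is not isotopic to $L_\circ$ when $d(f)=1$.
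\end{proof}

\begin{remark}\label{r:vogel}
In \cite{Vo} the contact mapping class group of the overtwisted sphere containing
$L_\circ$ is described as $\Z_2\oplus\Z_2$, with one summand detected by $d$ and
the other by the action on non--loose unknots. This description would give an
element with $d=1$ preserving $L_\circ$, which the last proof rules out. We have
not located the source of this discrepancy. No result of \cite{Vo} is used in our
arguments.
\end{remark}

\end{document}
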